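\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\ch{{\rm ch}}
\newcommand\sgn{{\rm sgn}}
\newcommand\Eu{{\rm Eu}}
\newcommand\CC{{\rm CC}}
\newcommand\IC{{\rm IC}}
\newcommand\Fl{{\rm Fl}}
\newcommand\cp{{\rm cp}}
\newcommand\tr{{\rm tr}}
\newcommand\codim{{\rm codim}}
\newcommand\one{\mathbf{1}}
\newcommand\PP{\mathcal{P}}

\keywords{Monomial characters, Kazhdan--Lusztig basis, Haiman's conjecture, Characteristic cycles, Eulerian quasisymmetric functions, Immanants}

\begin{document}

\title[Monomial characters and characteristic cycles]{Monomial characters of the symmetric group and characteristic cycles of Schubert varieties}
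\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Eulerian quasisymmetric functions are $h$-positive, and Haiman conjectured that the same is true of the characteristic of every Kazhdan--Lusztig basis element. We prove this positivity at $q=1$, for all shapes and all permutations, in the basis of $\Z S_n$ dual to the conormal varieties of Schubert varieties. The two bases differ only through reducible characteristic cycles, so any counterexample to Haiman's conjecture at $q=1$ must involve a singularity of the kind found by Kashiwara and Saito. The values of a monomial character appear as the multiplicities in a degeneration of a single Lagrangian variety, the conormal variety of the matrices with prescribed eigenvalue multiplicities. We deduce the conjecture at $q=1$ for new families of permutations. We also show that at $q=1$ the conjecture for a shape implies the conjecture for all dilations of that shape.
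\end{abstract}

\maketitle

\vbox{\tableofcontents}

\section{Introduction}

Let $h_\mu$, $e_\mu$, $m_\mu$ and $p_\mu$ be the complete homogeneous, elementary, monomial and power sum symmetric functions. Let $\lambda(v)$ be the cycle type of a permutation $v\in S_n$. The \textit{monomial characters} of $S_n$ are the class functions $\phi^\mu$, $\mu\vdash n$, defined by $p_{\lambda(v)}=\sum_\mu\phi^\mu(v)h_\mu$. We extend them linearly to the group ring. For $c=\sum_vc_vv\in\Z S_n$ we set
\[\ch(c):=\sum_{v\in S_n}c_v\,p_{\lambda(v)}=\sum_{\mu\vdash n}\phi^\mu(c)\,h_\mu .\]
Thus $\ch(c)$ is $h$-positive exactly when all monomial characters are nonnegative at $c$.

A basic example comes from the Eulerian quasisymmetric functions $Q_{n,j}$ of Shareshian and Wachs \cite{sw}. With $H(z):=\sum_{i\geq0}h_iz^i$, they satisfy
\begin{equation}
\sum_{n,j\geq0}Q_{n,j}\,q^jz^n=\frac{H(z)}{1-\sum_{k\geq2}(q+q^2+\cdots+q^{k-1})h_kz^k},
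\label{intro1}
\end{equation}
which shows that they are $h$-positive. Hyatt \cite{hyatt} extended this generating function to the colored permutation groups. Setting $q=1$ in \eqref{intro1} gives
\[\sum_jQ_{n,j}=\ch\big((1+s_1)(1+s_2)\cdots(1+s_{n-1})\big),\]
where $s_i=(i,i+1)$. The product on the right is one of the Kazhdan--Lusztig basis elements \cite{kl}
\[C_w:=\sum_{v\leq w}P_{v,w}(1)\,v .\]
Haiman \cite[Conjecture 2.1]{haiman} conjectured that all of them behave in the same way, that is,
\begin{equation}
\phi^\mu(C_w)\geq0\quad\text{ for all }\mu\vdash n\text{ and }w\in S_n .
\label{haiman}
\end{equation}
His full conjecture concerns the Hecke algebra and also predicts unimodality in $q$. In this paper we consider only $q=1$.

Inequality \eqref{haiman} is known in several cases. When the Schubert variety of $w$ is smooth it is equivalent to the Stanley--Stembridge conjecture \cite{ss} (see \cite{chss}), which Hikita proved \cite{hikita}. The positivity in the $q$-analog of Shareshian and Wachs \cite{sw2} was proved in \cite{openai}. For arbitrary $w$, McNulty proved the conjecture for hook shapes \cite{mc1,mc3} and verified it by computer for $n\leq10$ \cite{mc2}. Shapes with at most two columns are treated in \cite{css}. Abreu and Nigro \cite{an} developed a geometric approach through parabolic Lusztig varieties.

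We prove a version of \eqref{haiman} with no restriction on $\mu$ or $w$, for a basis that is a close neighbor of the Kazhdan--Lusztig basis. Let $G=GL_n(\C)$, and let $B$ and $B^-$ be its upper and lower triangular subgroups. Let $X^w:=\overline{B^-wB}\subseteq G$, which has codimension $\ell(w)$. Write $T^*_ZG$ for the conormal variety of an irreducible closed subvariety $Z$. The characteristic cycle of the intersection complex of $X^v$ has the form
\begin{equation}
\CC(\IC(X^v))=\sum_{w\geq v}m(w,v)\,[T^*_{X^w}G],\qquad m(w,v)\in\N,\quad m(v,v)=1 .
\label{intro2}
\end{equation}
We define the \textit{conormal basis} of $\Z S_n$ by
\begin{equation}
D_w:=\sum_{v\leq w}m(w,v)\,C_v .
\label{intro3}
\end{equation}
Up to signs and indexing, it is dual to the basis given by the components of the Steinberg variety \cite{kl3}. Kazhdan and Lusztig expected the cycles \eqref{intro2} to be irreducible, which would mean that $D_w=C_w$ for every $w$. This is true for $n\leq7$, and Kashiwara and Saito found an exception for $n=8$ (see \cite[Section 8]{ksaito} and \cite{williamson}).

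Given $\mu=(\mu_1,\dots,\mu_l)\vdash n$, let $Y_\mu\subseteq G$ be the closure of the set of matrices having $l$ distinct eigenvalues, with one Jordan block of size $\mu_i$ for the $i^{\text{th}}$ eigenvalue. Let $t(s):={\rm diag}(1,s,\dots,s^{n-1})$. Our main result is the following.

\begin{thm}\label{thm 1.1}
For every $\mu\vdash n$ we have the identity of cycles
\[\lim_{s\to0}\big[T^*_{Y_\mu t(s)^{-1}}G\big]=\sum_{w\in S_n}\phi^\mu(D_w)\,\big[T^*_{X^w}G\big].\]
In particular $\phi^\mu(D_w)\geq0$ for all $\mu\vdash n$ and all $w\in S_n$.
\end{thm}

The proof occupies Sections 3 and 4. We first record two consequences.

\begin{cor}\label{cor 1.2}
If $D_w=C_w$, then \eqref{haiman} holds for $w$ and all $\mu$. If $\phi^\mu(C_w)<0$, then there is some $v<w$ such that $\phi^\mu(C_v)>0$ and $T^*_{X^w}G$ occurs in $\CC(\IC(X^v))$.
\end{cor}

\begin{cor}\label{cor 1.3}
A real class function on $S_n$ is nonnegative on every $D_w$ if and only if it is a nonnegative linear combination of monomial characters.
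\end{cor}

The same degeneration shows that the conormal basis spans a cone closed under multiplication.

\begin{thm}\label{thm 1.4}
For all $x,y\in S_n$, the product $D_xD_y$ is a nonnegative integer combination of the $D_w$.
\end{thm}

By a Young subgroup we mean a subgroup $S_{\alpha_1}\times\cdots\times S_{\alpha_k}$ permuting consecutive intervals of letters. Call $u\in S_n$ \textit{admissible} if it is the longest element of a Young subgroup, or if it is any element of a Young subgroup with all $\alpha_i\leq7$.

\begin{thm}\label{thm 1.5}
If $u_1,\dots,u_k\in S_n$ are admissible, then $\phi^\mu(C_{u_1}\cdots C_{u_k})\geq0$ for every $\mu\vdash n$. If in addition no simple reflection occurs in reduced words for two of the $u_i$, then \eqref{haiman} holds for $w=u_1\cdots u_k$ and all $\mu$.
\end{thm}

The proofs of Corollaries \ref{cor 1.2} and \ref{cor 1.3} and of Theorem \ref{thm 1.5} are given at the end of Section 2. Our last theorem is about the Kazhdan--Lusztig basis itself and has a separate, short proof in Section 5. Write $r\mu:=(r\mu_1,r\mu_2,\dots)$.

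\begin{thm}\label{thm 1.6}
If \eqref{haiman} holds for $\mu\vdash n$ and all $w\in S_n$, then for every $r\geq1$ it holds for $r\mu$ and all $w\in S_{rn}$.
\end{thm}

\begin{cor}\label{cor 1.7}
Inequality \eqref{haiman} holds for all $w$ whenever the shape is $r\mu$, where $r\geq1$ and $\mu$ is a hook, has at most two columns, or has size at most $10$.
\end{cor}

We mention some special cases. Taking $u_i=s_i$ in Theorem \ref{thm 1.5} returns the $h$-positivity of $\sum_jQ_{n,j}$. The case in which every $u_i$ is a longest element gives Stembridge's conjecture \cite{stem2} that monomial immanants of totally nonnegative matrices are nonnegative, and with it the Stanley--Stembridge conjecture (Remark \ref{remark 2.4}). Theorem \ref{thm 1.1} reaches beyond such products. For example $C_{45312}=D_{45312}$ is not a multiple of one of them \cite{pssw}, and Theorem \ref{thm 1.5} allows it as a factor in any position.

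We do not prove Haiman's conjecture in full. Our results are at $q=1$, and when $D_w\neq C_w$ Theorem \ref{thm 1.1} gives only the lower bound
\[\phi^\mu(C_w)\geq-\sum_{v<w}m(w,v)\,\phi^\mu(C_v).\]

Several ingredients of the proof have known antecedents. Theorem \ref{thm 3.1} is the group analog, under Fourier transform, of the computation by Evens and Mirkovi\'c \cite{em} of characteristic cycles of nilpotent orbits in type A. Passing from class functions to Bruhat cells by a limit at infinity is a numerical form of the description of the Harish-Chandra transform of character sheaves by nearby cycles \cite{bfo,cyd}. Lemma \ref{lemma 4.1} is a form of the degeneration of the diagonal \cite{brion,dg}. Here we apply this limit to one Lagrangian component at a time, although a single component need not support a perverse sheaf.

\vspace{.5cm}
\section{Constructible functions and the conormal basis}

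All varieties are complex, and $\chi$ is the Euler characteristic. For a statement $P$ we write $[P]=1$ if $P$ is true and $[P]=0$ otherwise. The indicator function of a set $Z$ is $\one_Z$. The push-forward $\pi_*f$ of a constructible function is obtained by integrating $f$ over the fibers of $\pi$ with respect to $\chi$.

Let $X$ be a smooth variety. For an irreducible closed subvariety $Z\subseteq X$ put
\[\epsilon_Z:=(-1)^{\codim Z}\Eu_Z,\]
where $\Eu_Z$ is MacPherson's local Euler obstruction \cite{macp}. It vanishes off $Z$ and equals $1$ at the smooth points of $Z$. Hence the $\epsilon_Z$ form a basis of the group of constructible functions on $X$.

\begin{defn}\label{defn 2.1}
The \textit{characteristic cycle} of $f=\sum_Za_Z\epsilon_Z$ is $\CC(f):=\sum_Za_Z[T_Z^*X]$. We call $f$ \textit{effective} if all $a_Z\geq0$.
\end{defn}

We use the following standard facts (see \cite[Chapters V and IX]{ks}, \cite{sabbah}, \cite{schur} and \cite{st}).

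\vspace{.2cm}
\noindent(F1) The Euler obstruction commutes with smooth pull-back, and $\epsilon_{Z\times Z'}=\epsilon_Z\boxtimes\epsilon_{Z'}$. In particular smooth pull-back preserves effectivity and the coefficients $a_Z$.

\vspace{.2cm}
\noindent(F2) Let $Z$ have codimension $d$ and let $x$ be a general point of $Z$. In local analytic coordinates centered at $x$, let $N$ be a linear slice transverse to $Z$ of dimension $d$, and let $h$ be a general linear function on $N$. If $\mathbb{B}$ is a small ball about $x$ and $\delta\neq0$ is much smaller than its radius, then
\[a_Z=(-1)^d\Big(f(x)-\int_{N\cap\mathbb{B}\cap\{h=\delta\}}f\,d\chi\Big).\]

\vspace{.2cm}
\noindent(F3) Let $\pi:Y\to X$ be a proper map of smooth varieties. Then $\CC(\pi_*\one_Y)$ is supported on the set of covectors $(x,\xi)$ such that $\xi$ annihilates the image of $d\pi_y$ for some $y\in\pi^{-1}(x)$.

\vspace{.2cm}
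\noindent(F4) Let $\mathcal{F}$ be a perverse sheaf on $X$. The function $x\mapsto(-1)^{\dim X}\chi(\mathcal{F}_x)$ is effective, and its characteristic cycle is that of $\mathcal{F}$.

\vspace{.2cm}
We also need Verdier's specialization \cite{verdier}. Let $f$ be constructible on $X\times\C^*$ and write $f_s:=f(\cdot,s)$. Define
\[(\lim f)(x):=\int_{\mathbb{B}}f_s\,d\chi,\]
where $\mathbb{B}$ is a small ball about $x$ and $s\neq0$ is much smaller than its radius. This is a constructible function on $X$, and it has the following properties.

\vspace{.2cm}
\noindent(L1) The operation $\lim$ commutes with push-forward along a proper map of varieties.

\vspace{.2cm}
\noindent(L2) If $\varphi:X'\times\C\to X\times\C$ is a smooth morphism over $\C$, with fiber $\varphi_0$ at $s=0$, then $\lim\varphi^*f=\varphi_0^*\lim f$.

\vspace{.2cm}
\noindent(L3) If $f'$ does not depend on $s$, then $\lim(f'\boxtimes f)=f'\boxtimes\lim f$.

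\vspace{.2cm}
\noindent(L4) We have $\CC(\lim f)=\lim_{s\to0}\CC(f_s)$, where the right side is the specialization of a family of cycles in $T^*X$ (see \cite{sabbah,ginsburg,kennedy}). In particular, if every $f_s$ is effective then so is $\lim f$.

\vspace{.2cm}
Now take $X=G$. A function on $G$ that is constant on each cell $B^-vB$ will be called a \textit{Bruhat function}, and we identify it with a function on $S_n$. Put $\epsilon_w:=\epsilon_{X^w}$. This is a Bruhat function, it vanishes at $u$ unless $u\geq w$, and $\epsilon_w(w)=\sgn(w)$. So the $\epsilon_w$ form a basis of the Bruhat functions. We pair a Bruhat function $f$ with $c=\sum_uc_uu$ by
\[\langle f,c\rangle:=\sum_{u\in S_n}\sgn(u)f(u)\,c_u .\]

\begin{lemma}\label{lemma 2.2}
We have $\langle\epsilon_v,D_w\rangle=[v=w]$. Hence every Bruhat function satisfies $f=\sum_w\langle f,D_w\rangle\epsilon_w$. In particular, for every class function $\theta$,
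\begin{equation}
\sgn\cdot\theta=\sum_{w\in S_n}\theta(D_w)\,\epsilon_w .
\label{eq 2.1}
\end{equation}
\end{lemma}

\begin{proof}
Let $w_0$ be the longest permutation. By \cite{kl2}, the function attached to $\IC(X^v)$ in (F4) is
\[\iota_v(u)=(-1)^{\ell(v)}P_{w_0u,w_0v}(1).\]
The inversion formula \cite[Theorem 3.1]{kl} says that $\langle\iota_v,C_w\rangle=[v=w]$. Let $\{D'_w\}$ be the basis dual to $\{\epsilon_w\}$. By \eqref{intro2} we have $\iota_v=\sum_wm(w,v)\epsilon_w$. So the coefficient of $C_v$ in $D'_w$ is $\langle\iota_v,D'_w\rangle=m(w,v)$, and $D'_w=D_w$ by \eqref{intro3}.
\end{proof}

\begin{lemma}\label{lemma 2.3}
Let $w=(w_1,\dots,w_k)$ lie in the Young subgroup $S_\alpha=S_{\alpha_1}\times\cdots\times S_{\alpha_k}$. Then $D_w=D_{w_1}\otimes\cdots\otimes D_{w_k}$, where $D_{w_i}$ is computed in $S_{\alpha_i}$. If $w$ is admissible, then $D_w=C_w$.
\end{lemma}

\begin{proof}
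Let $L$ be the group of block diagonal matrices with block sizes $\alpha$. Let $V^-$ and $V$ be the corresponding lower and upper block unipotent groups. Multiplication identifies $V^-\times L\times V$ with the open union of the cells $B^-vB$ with $v\in S_\alpha$. It identifies each such cell with the product of $V^-$, $V$ and the corresponding cell of $L$. By (F1), for $v\in S_\alpha$ the restriction of $\epsilon_v$ to $S_\alpha$ is $\epsilon_{v_1}\boxtimes\cdots\boxtimes\epsilon_{v_k}$. For $v\notin S_\alpha$ the restriction is zero, because $S_\alpha$ is a lower Bruhat interval. The first claim now follows from Lemma \ref{lemma 2.2}.

The element $C_w$ factors in the same way. So for the second claim it is enough to treat a single symmetric group. For $n\leq7$ we use the irreducibility of \eqref{intro2} quoted in the introduction.

It remains to consider $w=w_0$, where $C_{w_0}=\sum_uu$. If $v\neq w_0$, choose $i$ with $vs_i>v$. Then $X^v$ is stable under right multiplication by the parabolic subgroup $B\cup Bs_iB$. Thus $\epsilon_v(us_i)=\epsilon_v(u)$ for all $u$, and $\langle\epsilon_v,C_{w_0}\rangle=0$. Since $\langle\epsilon_{w_0},C_{w_0}\rangle=1$, Lemma \ref{lemma 2.2} gives $D_{w_0}=C_{w_0}$.
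\end{proof}

For the rest of this section we assume Theorems \ref{thm 1.1} and \ref{thm 1.4}.

\begin{proof}[Proof of Corollaries \ref{cor 1.2} and \ref{cor 1.3}]
Corollary \ref{cor 1.2} follows by applying $\phi^\mu$ to \eqref{intro3}. One direction of Corollary \ref{cor 1.3} is Theorem \ref{thm 1.1}.

For the other direction, let $w$ be the longest element of $S_\mu$. By Lemma \ref{lemma 2.3} we have $D_w=\sum_{v\in S_\mu}v$, so $\ch(D_w)=\big(\prod_i\mu_i!\big)h_\mu$. The value of $\sum_\nu a_\nu\phi^\nu$ at $D_w$ is therefore $a_\mu\prod_i\mu_i!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 1.5}]
By Lemma \ref{lemma 2.3} and Theorem \ref{thm 1.4}, the product $C_{u_1}\cdots C_{u_k}$ is a nonnegative combination of the $D_w$. Theorem \ref{thm 1.1} gives the first statement.

Now suppose that $x$ and $y$ have no simple reflection in common. Then $(x',y')\mapsto x'y'$ is a length-additive bijection from $[e,x]\times[e,y]$ to $[e,xy]$. So the product of the Kazhdan--Lusztig elements of $x$ and $y$ in the Hecke algebra has coefficients $P_{x',x}P_{y',y}$. It is bar invariant, and these coefficients obey the degree bounds that characterize the element of $xy$. Hence $C_xC_y=C_{xy}$, and the second statement follows from the first.
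\end{proof}

\begin{remark}\label{remark 2.4}
Let $A=(a_{ij})$ be a real matrix whose minors are all nonnegative. Stembridge \cite{stem1} showed that $\sum_va_{1,v(1)}\cdots a_{n,v(n)}\,v$ is a nonnegative combination of products $C_{u_1}\cdots C_{u_k}$ in which each $u_i$ is the longest element of a Young subgroup. So by Theorem \ref{thm 1.5} the monomial immanants of $A$ are nonnegative. Matrices of the form $a_{ij}=[j\leq b_i]$ with $b_1\leq\cdots\leq b_n$ give the Stanley--Stembridge conjecture for unit interval orders. These deductions use only the longest elements in Lemma \ref{lemma 2.3}, and not the case $n\leq7$.
\end{remark}

\vspace{.25cm}
\section{Matrices with multiple eigenvalues}

Given $\lambda=(\lambda_1,\dots,\lambda_k)\vdash n$, let $\Fl_\lambda$ be the variety of flags $0=F_0\subset F_1\subset\cdots\subset F_k=\C^n$ with $\dim F_j/F_{j-1}=\lambda_j$. Define a constructible function on $G$ by
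\[\beta_\lambda(g):=\chi\big(\{F\in\Fl_\lambda:gF=F\}\big).\]
Let $M_{\lambda\mu}$ be the number of matrices with entries in $\{0,1\}$, row sums $\mu$ and column sums $\lambda$. Recall from \cite[Chapter I, (6.6)]{macd} that
\begin{equation}
e_\lambda=\sum_{\mu\vdash n}M_{\lambda\mu}m_\mu .
\label{eq 3.1}
\end{equation}
In this section we show that the functions $\beta_\lambda$ and $\epsilon_{Y_\mu}$ are related in the same way.

\begin{thm}\label{thm 3.1}
For every $\lambda\vdash n$ we have $\beta_\lambda=\sum_{\mu\vdash n}M_{\lambda\mu}\,\epsilon_{Y_\mu}$.
\end{thm}

We first compute the coefficient of $\epsilon_{Y_\mu}$, and then show that no other terms occur.

Let $\PP_n$ be the affine space of monic polynomials of degree $n$, and let $\cp:G\to\PP_n$ be the characteristic polynomial. A matrix is \textit{cyclic} if it has one Jordan block for each eigenvalue. The cyclic matrices form an open set on which $\cp$ is smooth. For $\mu=(\mu_1,\dots,\mu_l)$, let $\PP_\mu\subset\PP_n$ be the set of polynomials $\prod_i(z-y_i)^{\mu_i}$ with distinct $y_i$. It is smooth and locally closed, of codimension $d:=n-l$. The variety $Y_\mu$ is the closure of the set of cyclic matrices over $\PP_\mu$. It is irreducible, and different partitions give different varieties.

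\begin{lemma}\label{lemma 3.2}
The coefficient of $\epsilon_{Y_\mu}$ in $\beta_\lambda$ is $M_{\lambda\mu}$.
\end{lemma}

\begin{proof}
The invariant subspaces of a cyclic matrix correspond to the monic divisors of its characteristic polynomial. So on the cyclic matrices $\beta_\lambda=\cp^*\rho_*\one$, where
\[\rho:\PP_{\lambda_1}\times\cdots\times\PP_{\lambda_k}\to\PP_n\]
is the finite map given by multiplication. By (F1) it suffices to find the coefficient belonging to $\overline{\PP_\mu}$ in $\rho_*\one$. We apply (F2) at a general point $R^0=\prod_i(z-y_i)^{\mu_i}$.

A monic polynomial near $R^0$ factors uniquely as $\prod_iR_i$, with
\[R_i=(z-y_i)^{\mu_i}+\sum_{r=1}^{\mu_i}a_{ir}(z-y_i)^{\mu_i-r}\]
and all $a_{ir}$ small. The $a_{ir}$ are local analytic coordinates. The tangent space of $\PP_\mu$ is spanned by the directions of the $a_{i1}$. So we may take
\[N=\{a_{i1}=0\text{ for all }i\}\qquad\text{and}\qquad h=\sum_i\sum_{r\geq2}c_{ir}a_{ir},\]
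where the $c_{ir}$ are general. In particular they are nonzero.

The points of $\rho^{-1}(R^0)$ correspond to matrices $A=(A_{ij})$ over $\N$ with row sums $\mu$ and column sums $\lambda$. The $j^{\text{th}}$ factor at the point $A$ is $\prod_i(z-y_i)^{A_{ij}}$. Near this point we write the $j^{\text{th}}$ factor as $\prod_iR_{ij}$, with
\[R_{ij}=(z-y_i)^{A_{ij}}+\sum_{r=1}^{A_{ij}}b_{ijr}(z-y_i)^{A_{ij}-r}.\]
The $b_{ijr}$ are local coordinates, and $\rho$ is given by $R_i=\prod_jR_{ij}$. Thus
\[a_{i1}=\sum_jb_{ij1},\qquad a_{ir}=\sum_jb_{ijr}+(\text{terms of degree at least }2),\]
where $b_{ijr}=0$ for $r>A_{ij}$. It follows that $\rho^{-1}(N)$ is smooth of dimension $d$ near $A$. Let $\mathcal{M}_A$ be the Milnor fiber at $A$ of the restriction of $h\circ\rho$ to $\rho^{-1}(N)$. Since $\rho$ is finite, (F2) shows that the coefficient we want is
\begin{equation}
(-1)^d\sum_A\big(1-\chi(\mathcal{M}_A)\big).
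\label{eq 3.2}
\end{equation}
There are two cases.

\vspace{.25cm}
Case 1: Some entry $A_{ij}$ is at least $2$.

The coordinate $b_{ij2}$ is unconstrained on $\rho^{-1}(N)$, and the derivative of $h\circ\rho$ in this direction at $A$ is $c_{i2}\neq0$. So $\mathcal{M}_A$ is contractible, and $A$ contributes $0$ to \eqref{eq 3.2}.

\vspace{.25cm}
Case 2: All entries of $A$ are $0$ or $1$.

Here $a_{ir}$ is the $r^{\text{th}}$ elementary symmetric function of the $\mu_i$ variables $b_{ij1}$ with $A_{ij}=1$. On $\rho^{-1}(N)$ these variables sum to zero for each $i$, so
\[h\circ\rho=-\frac12\sum_{i:\,\mu_i\geq2}c_{i2}\sum_jb_{ij1}^2+(\text{terms of degree at least }3).\]
The quadratic part is nondegenerate on $\rho^{-1}(N)$. Hence $\mathcal{M}_A$ has the homotopy type of a sphere of dimension $d-1$, and is empty if $d=0$. So $1-\chi(\mathcal{M}_A)=(-1)^d$, and $A$ contributes $1$ to \eqref{eq 3.2}.

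\vspace{.25cm}
The number of matrices in Case 2 is $M_{\lambda\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 3.1}]
The group $G$ is open in the space of matrices. We identify each of its cotangent spaces with the space of matrices by the trace form. Let
\[\Lambda:=\{(g,\xi)\in T^*G:\xi\text{ is nilpotent and }g\xi=\xi g\}.\]
We have $\beta_\lambda=\pi_*\one$ for the proper map $\pi:(g,F)\mapsto g$ defined on the smooth variety $\{(g,F)\in G\times\Fl_\lambda:gF=F\}$.

The image of $d\pi$ at $(g,F)$ contains the Lie algebra of the stabilizer of $F$. It also contains $xg-gx$ for every matrix $x$. A covector $\xi$ that annihilates the first of these spaces satisfies $\xi F_j\subseteq F_{j-1}$, so it is nilpotent. A covector that annihilates the second commutes with $g$. By (F3), $\CC(\beta_\lambda)$ is supported on $\Lambda$.

For $\nu\vdash n$, let $\Lambda_\nu\subseteq\Lambda$ be the subset where $\xi$ has Jordan type $\nu$. It is a bundle over the conjugacy class of $\xi$ whose fiber is the centralizer of $\xi$ in $G$. This centralizer is open in a vector space. So $\Lambda_\nu$ is irreducible of dimension $n^2$, and $\Lambda$ has exactly one irreducible component for each partition of $n$.

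Now $M_{(1^n),\mu}>0$ for every $\mu$. By Lemma \ref{lemma 3.2} each $T^*_{Y_\mu}G$ occurs in $\CC(\beta_{(1^n)})$, and hence lies in $\Lambda$. These varieties are distinct and irreducible of dimension $n^2$, and there is one for each partition. So they are all of the components of $\Lambda$. Therefore $\beta_\lambda$ is a combination of the $\epsilon_{Y_\mu}$, and Lemma \ref{lemma 3.2} gives the coefficients.
\end{proof}

\vspace{.25cm}
\section{Limits of translates}

In this section we translate the functions $\beta_\lambda$ by $t(s)$ and let $s$ tend to $0$. This turns class functions on $G$ into class functions on $S_n$.

Let $T$ be the diagonal torus, and let $U\subset B$ and $U^-\subset B^-$ be the unipotent subgroups. Fix $X=\Fl_\lambda$. The $T$-fixed points $p\in X$ are the coordinate flags, and $S_n$ permutes them. Each $U$-orbit $Up$ and each $U^-$-orbit $U^-p$ contains exactly one of them. These orbits are stable under $B$ and $B^-$ respectively.

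A variety with a torus action has the same Euler characteristic as its fixed locus. Hence for $g\in B^-vB$ and coordinate flags $p,p'$,
\begin{equation}
\chi(gUp\cap U^-p')=\chi(vUp\cap U^-p')=[vp=p'] .
\label{eq 4.1}
\end{equation}
Let
\[\Gamma:=\{(F',F,s)\in X\times X\times\C^*:F'=t(s)F\}.\]

\begin{lemma}\label{lemma 4.1}
We have $(\lim\one_\Gamma)(F',F)=\sum_p[F'\in Up]\,[F\in U^-p]$, where $p$ runs over the coordinate flags.
\end{lemma}

\begin{proof}
Conjugation by $t(s)$ multiplies the $(i,j)$ entry of a matrix by $s^{i-j}$. So for $u\in U^-$ the matrix $t(s)ut(s)^{-1}$ is polynomial in $s$ and equals $1$ at $s=0$. The map
\[(F',F,s)\mapsto\big(t(s)ut(s)^{-1}F',\,uF,\,s\big)\]
is therefore an automorphism of $X\times X\times\C$. It preserves $\Gamma$, and at $s=0$ it is $(F',F)\mapsto(F',uF)$. By (L2), $\lim\one_\Gamma$ is invariant under $U^-$ in the second variable. In the same way, using $(uF',t(s)^{-1}ut(s)F,s)$ with $u\in U$, it is invariant under $U$ in the first variable.

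It remains to evaluate at a pair of coordinate flags $(p',p)$. Choose the small ball $\mathbb{B}$ about $(p',p)$ to be invariant under the diagonal action of the compact subtorus of $T$. This torus preserves the graph $\Gamma_s$ of $t(s)$, because it commutes with $t(s)$. Its only fixed point in $\mathbb{B}$ is $(p',p)$, and this point lies on $\Gamma_s$ exactly when $p'=p$. So $\chi(\mathbb{B}\cap\Gamma_s)=[p'=p]$.
\end{proof}

Let $\eta^\lambda(v)$ be the number of coordinate flags in $\Fl_\lambda$ fixed by $v$. This is the permutation character with Frobenius characteristic $h_\lambda$.

\begin{prop}\label{prop 4.2}
The limit of $(g,s)\mapsto\beta_\lambda(g\,t(s))$ is the Bruhat function $\eta^\lambda$.
\end{prop}

\begin{proof}
We have
\[\beta_\lambda(g\,t(s))=\int_X\one_\Gamma(g^{-1}F,F,s)\,d\chi(F).\]
The map $G\times X\to X\times X$ sending $(g,F)$ to $(g^{-1}F,F)$ is smooth, since $G$ acts transitively on $X$. Also $X$ is projective. By (L1), (L2) and Lemma \ref{lemma 4.1}, the value of the limit at $g$ is
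\[\sum_p\int_X[g^{-1}F\in Up]\,[F\in U^-p]\,d\chi(F)=\sum_p\chi(gUp\cap U^-p).\]
For $g\in B^-vB$ this equals $\sum_p[vp=p]=\eta^\lambda(v)$, by \eqref{eq 4.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 1.1}]
Let $\Pi_\mu$ be the limit of $(g,s)\mapsto\epsilon_{Y_\mu}(g\,t(s))$. By Theorem \ref{thm 3.1} and Proposition \ref{prop 4.2},
\[\eta^\lambda=\sum_\mu M_{\lambda\mu}\Pi_\mu\qquad\text{for all }\lambda\vdash n .\]
The class functions $\sgn\cdot\eta^\lambda$ and $\phi^\mu$ have Frobenius characteristics $e_\lambda$ and $m_\mu$. So \eqref{eq 3.1} gives
\[\eta^\lambda=\sum_\mu M_{\lambda\mu}\,\sgn\cdot\phi^\mu .\]
The matrix $(M_{\lambda\mu})$ is invertible. Hence $\Pi_\mu$ is the Bruhat function $\sgn\cdot\phi^\mu$, and by \eqref{eq 2.1}
\[\Pi_\mu=\sum_{w\in S_n}\phi^\mu(D_w)\,\epsilon_w .\]
For fixed $s$, the function $g\mapsto\epsilon_{Y_\mu}(g\,t(s))$ is $\epsilon_{Y_\mu t(s)^{-1}}$. Its characteristic cycle is the conormal variety of $Y_\mu t(s)^{-1}$. Now (L4) gives the identity of cycles. A specialization of effective cycles is effective, so $\phi^\mu(D_w)\geq0$.
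\end{proof}

For example let $n=3$ and $\mu=(2,1)$. Then $Y_\mu$ is the hypersurface on which the discriminant of the characteristic polynomial vanishes. The discriminant of $g\,t(s)$ has lowest term $s^2g_{11}^2(g_{11}g_{22}-g_{12}g_{21})^2$, so the hypersurface degenerates to $2X^{s_1}+2X^{s_2}$. Its conormal variety acquires two more components, and
\[\Pi_{(2,1)}=2\epsilon_{s_1}+2\epsilon_{s_2}+\epsilon_{s_1s_2}+\epsilon_{s_2s_1}.\]
The coefficient of $\epsilon_{s_1s_2}$ is the coefficient of $h_{(2,1)}$ in $\sum_jQ_{3,j}=3h_3+h_{(2,1)}$.

To prove Theorem \ref{thm 1.4} we place $t(s)$ between two variables.

\begin{prop}\label{prop 4.3}
Let $f$ be a Bruhat function. The limit of $(g_1,g_2,s)\mapsto f(g_1t(s)g_2)$ takes the value $f(v_1v_2)$ on $B^-v_1B\times B^-v_2B$.
\end{prop}

\begin{proof}
Let $X$ be the variety of complete flags, and let $p_0$ be the flag fixed by $B$. By linearity we may assume that $f$ is the indicator function of $B^-vB$, so that $f(g)=[gp_0\in U^-vp_0]$. Then
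\[f(g_1t(s)g_2)=\int_X[g_1F'\in U^-vp_0]\,\one_\Gamma(F',g_2p_0,s)\,d\chi(F').\]
The integrand is the pull-back of $\one_{U^-vp_0}\boxtimes\one_\Gamma$ along the map $(g_1,g_2,F')\mapsto(g_1F',F',g_2p_0)$, which is smooth. By (L1), (L2), (L3) and Lemma \ref{lemma 4.1}, the limit is
\[\sum_p[g_2p_0\in U^-p]\;\chi(g_1Up\cap U^-vp_0).\]
Let $g_i\in B^-v_iB$. Only $p=v_2p_0$ contributes, and by \eqref{eq 4.1} its contribution is $[v_1v_2=v]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 1.4}]
Fix $w$. For each $s$, the function $(g_1,g_2)\mapsto\epsilon_w(g_1t(s)g_2)$ is a smooth pull-back of $\epsilon_w$, so it is effective by (F1). By (L4) and Proposition \ref{prop 4.3}, the function $(v_1,v_2)\mapsto\epsilon_w(v_1v_2)$ is effective on $G\times G$.

By Lemma \ref{lemma 2.2} applied in each variable, and because $\sgn$ is multiplicative, the coefficient of $\epsilon_x\boxtimes\epsilon_y=\epsilon_{X^x\times X^y}$ in this function is $\langle\epsilon_w,D_xD_y\rangle$. This number is therefore a nonnegative integer. By Lemma \ref{lemma 2.2} it is the coefficient of $D_w$ in $D_xD_y$.
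\end{proof}

\section{A closed formula and dilated shapes}

Theorem \ref{thm 3.1} determines the Euler obstruction of $Y_\mu$ at every matrix.

\begin{cor}\label{cor 5.1}
Let $\nu\vdash n$ list the sizes of all the Jordan blocks of $g\in G$. Then $\epsilon_{Y_\mu}(g)$ is the coefficient of $h_\mu$ in $e_\nu$.
\end{cor}

\begin{proof}
The torus that scales the Jordan blocks separately acts on the variety of $g$-stable flags. A fixed flag is a direct sum of $g$-stable flags in the blocks, and each block has one stable subspace of each dimension. So $\beta_\lambda(g)$ is the number of matrices over $\N$ with row sums $\nu$ and column sums $\lambda$.

In terms of the Hall inner product, this number is $\langle h_\nu,h_\lambda\rangle=\langle e_\nu,e_\lambda\rangle$. Comparing Theorem \ref{thm 3.1} with \eqref{eq 3.1} gives $\epsilon_{Y_\mu}(g)=\langle e_\nu,m_\mu\rangle$.
\end{proof}

We now prove Theorem \ref{thm 1.6}. The argument extends the one that Stembridge used for rectangular shapes \cite{stem2}.

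We need two positivity theorems for the Kazhdan--Lusztig basis. The first is that its structure constants are nonnegative (see \cite{haiman}). The second is due to Grojnowski and Haiman \cite[Corollary 3.9]{gh}; see also \cite{bb} and \cite[Theorem 3.2]{mc3}. Let $S_\alpha$ be a Young subgroup and let $x$ be the shortest element of the coset $xS_\alpha$. Then $C_wx$ is a nonnegative combination of the elements $x'C_y$, where $y\in S_\alpha$ and $x'$ is shortest in $x'S_\alpha$.

\begin{proof}[Proof of Theorem \ref{thm 1.6}]
Since $m_{r\mu}$ is obtained from $m_\mu$ by replacing each $p_k$ with $p_{rk}$, the value $\phi^{r\mu}(v)$ is zero unless $v$ has cycle type $r\nu$ for some $\nu$. In that case it is $r^{\ell(\nu)}$ times the value of $\phi^\mu$ on cycle type $\nu$, where $\ell(\nu)$ is the number of parts.

Let $I=(I_1,\dots,I_r)$ run over the ordered partitions of $\{1,\dots,rn\}$ into blocks of size $n$, with indices taken mod $r$. A permutation $v$ of type $r\nu$ satisfies $v(I_j)=I_{j+1}$ for all $j$ for exactly $r^{\ell(\nu)}$ choices of $I$. For each of them, $v^r$ has cycle type $\nu$ on $I_1$. For any other $v$ there is no such $I$. Thus
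\begin{equation}
\phi^{r\mu}(v)=\sum_I\,[v(I_j)=I_{j+1}\text{ for all }j]\;\phi^\mu\big(v^r|_{I_1}\big).
\label{eq 5.1}
\end{equation}

Fix $I$ and take $S_\alpha=S_n\times\cdots\times S_n$ with $r$ factors. Let $x$ and $x'$ map the $j^{\text{th}}$ interval of $n$ letters increasingly onto $I_j$ and $I_{j+1}$ respectively. These are shortest coset representatives. The permutations $v$ that contribute to the $I$ term of \eqref{eq 5.1} are those of the form $v=x'ux^{-1}$ with $u=(u_1,\dots,u_r)\in S_\alpha$. For such $v$, the restriction $v^r|_{I_1}$ has the same cycle type as $u_r\cdots u_1$.

The coefficient of $x'u$ in $C_wx$ is $P_{x'ux^{-1},w}(1)$. By the theorem of Grojnowski and Haiman,
\[\sum_{u\in S_\alpha}P_{x'ux^{-1},w}(1)\,u=\sum_{y\in S_\alpha}c_{I,y}\,C_{y_1}\otimes\cdots\otimes C_{y_r}\]
with all $c_{I,y}\geq0$. Hence
\[\phi^{r\mu}(C_w)=\sum_I\sum_{y\in S_\alpha}c_{I,y}\,\phi^\mu(C_{y_r}\cdots C_{y_1}).\]
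Each product $C_{y_r}\cdots C_{y_1}$ is a nonnegative combination of Kazhdan--Lusztig elements of $S_n$. By hypothesis every term is nonnegative.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor 1.7}]
By Theorem \ref{thm 1.6} it suffices to take $r=1$. Hooks are covered by \cite{mc1,mc3}, and partitions of size at most $10$ by the computation in \cite{mc2}.

The two-column case goes back to \cite{css}, and it can also be seen as follows. If $\mu_1\leq2$, then $\phi^\mu$ is a combination of irreducible characters with at most two columns. So it factors through the Temperley--Lieb quotient of the group algebra. In this quotient each $C_w$ is either zero or a product of elements $C_{s_i}$ \cite{fg}, and Theorem \ref{thm 1.5} applies.
\end{proof}

\section{Future work}

Theorem \ref{thm 1.1} shows that $\sgn\cdot\phi^\mu$ has an effective characteristic cycle. Inequality \eqref{haiman} says that this cycle is the characteristic cycle of a perverse sheaf that is constant along the Bruhat cells. Such a sheaf cannot in general be obtained as the limit of one supported microlocally on $T^*_{Y_\mu}G$, because that variety need not support a perverse sheaf. A proof of \eqref{haiman} along these lines would have to construct the sheaf after degenerating. In the other direction, Corollary \ref{cor 1.2} confines the search for a counterexample to permutations with $D_w\neq C_w$.

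Lemma \ref{lemma 4.1} and Propositions \ref{prop 4.2} and \ref{prop 4.3} carry over to any connected reductive group. Only Section 3 is special to $GL_n$. It would be interesting to find the counterpart of Theorem \ref{thm 3.1} for the type B Coxeter group, and to compare the resulting characters with the colored Eulerian quasisymmetric functions of \cite{hyatt}.

\end{document}
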